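\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newcommand{\PM}{\mathrm{PM}}
\newcommand{\Fr}{\mathsf{F}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\eps}{\varepsilon}
\newcommand{\one}{\mathbf{1}}

\title{\bf Weighted Counting in Bounded-Depth Frege Proofs}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Bounded-depth Frege systems are often strengthened by adding a counting
principle as an axiom schema. Here we compare the usual counting
principles with the weighted pigeonhole principle, whose objects carry
weights written in binary. Bonacina and Bonet asked whether such weights
add any power. We show that they do, at every constant depth: the
weighted principle has no bounded-depth proofs of size $2^{n^{o(1)}}$
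from the ordinary pigeonhole principle, even together with the modular
counting principles for all moduli. The bound on the weights is nearly
tight. Our formulas follow from a single axiom of weight $4n2^L$, and
need size $2^{n^{\Omega(1)}}$ when only axioms of weight $2^L/n$ are
available. The proof goes through a general lower bound for the perfect
matching formulas of sparse integer programs. From it we also get that:
1) bounded-depth Frege with pigeonhole and modular counting axioms does
not simulate Sherali-Adams, 2) short circular proofs may need exponential
flows, whatever their constant depth, and 3) even with arbitrary weights
and arbitrary moduli, counting axioms do not make bounded-depth Frege
simulate Cutting Planes with small coefficients.
\end{abstract}

\section{Introduction}

Frege proofs whose formulas have bounded depth are unable to carry out
simple counting arguments. The best known example is the pigeonhole
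principle, which requires proofs of exponential
size~\cite{Ajtai,PBI,KPW}. A standard way of measuring what is missing is
to grant the system all substitution instances of one counting principle
and ask which others follow. Two kinds of principles have been compared
in this way since the early nineties: the pigeonhole principle, which is
about order, and the modular counting principles, which are about
divisibility.

Many counting arguments give weights to the objects that they count. Small
weights are only a convenience, since an object of weight $w$ can be
replaced by $w$ copies. For weights written in binary this replacement is
exponentially expensive. Bonacina and Bonet~\cite{BB} introduced a
weighted pigeonhole principle and showed that bounded-depth Frege with
this principle simulates the Sherali-Adams proof system, while the
ordinary principle suffices for Sherali-Adams with unary coefficients.
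They raised the question of whether the weights add power. For
Sherali-Adams itself this was answered by G\"o\"os et al.~\cite{GHJ}.
However, their separating formulas have short Resolution refutations, so
bounded-depth Frege refutes them without counting at all.

In this paper we show that weights add power at every depth. Our example
is a hypergraph with layers $V_0,\ldots,V_L$ of sizes
$2n-1,3n,\ldots,3n,n$. Its edges are the singletons of $V_0$ and the
triples that have two vertices in some $V_j$ and one in $V_{j+1}$. Give
weight $(-2)^j$ to the vertices of $V_j$. Every edge has non-negative
weight and the whole vertex set has weight $-1$, so there is no perfect
matching. We prove that this fact has no short bounded-depth proof from
counting axioms with substantially smaller weights, even if those axioms
are applied many times, to arbitrary bounded-depth formulas, and are
mixed with counting axioms for arbitrary moduli.

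\paragraph{Lower bounds from integer programs}
We treat all counting axioms in one format. Each says that some hypergraph
has no perfect matching, for a reason that is witnessed by a weighting of
its vertices, through either an inequality or a congruence. Our hard
formulas are about perfect matchings too. They encode an integer program
$Ay=b$, $y\geq 0$, where $b$ lists the sizes of the vertex classes and
$y$ counts the edges of each type.

The main technical result is Theorem~\ref{thm:main}. It says that the
formula is hard whenever the program has two kinds of false solutions: an
integer solution that is allowed to be negative, and a large positive real
solution that is allowed to be off by $\eps$. The first makes all modular
axioms useless, and the second makes all axioms of weight at most $1/\eps$
useless. The two solutions need not be related, because each instance of
an axiom is analyzed separately. What matters is that both survive the
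random restrictions that simplify the proof, and we prove a switching
lemma whose restrictions are guided by the real solution. In the example
above, a discrepancy in the bottom layer can be halved from each layer to
the next, which makes $\eps$ exponentially small.

From this we get a nearly tight hierarchy by weight
(Theorem~\ref{thm:weights}), the independence of the weighted pigeonhole
principle (Corollary~\ref{cor:php}), and an exponential lower bound on
the flows of bounded-depth circular proofs (Theorem~\ref{thm:circular}).
A second example, with $\eps=0$, is hard for all weights and all moduli,
and yet is easy for Cutting Planes (Theorem~\ref{thm:cp}).

\paragraph{Earlier work}
Ajtai~\cite{AjtaiParity} showed that the parity principle has no
polynomial-size bounded-depth proofs from the pigeonhole principle, and
Beame and Pitassi~\cite{BP} made the bound exponential. The modular
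principles were separated from each other in
\cite{AjtaiMod,BIKPP,BIKPRS}, and Beame and Riis~\cite{BR} showed that no
fixed modulus yields the pigeonhole principle. Ken~\cite{Ken1} studied a
uniform counting principle in which the modulus is not fixed; the
independence of the pigeonhole principle from it is the subject
of~\cite{Ken2}. Impagliazzo and Segerlind~\cite{IS} separated modular
counting axioms from modular counting gates. We know of no earlier
superpolynomial lower bound for the system that has both the pigeonhole
axioms and the counting axioms for all moduli. Lower bounds for a variant
of Sherali-Adams over DNFs were proved by Fleming et al.~\cite{FGIM}.
Those are degree bounds, which hold regardless of the coefficients.

Our proof follows the outline of the classical separations. We use the
$k$-evaluations of~\cite{KPW,PBI}, in the form given by Urquhart and
Fu~\cite{UF}, and we prove the switching lemma by Razborov's encoding
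method~\cite{RazSwitch}, as adapted to matchings in~\cite{Beame,UF}. The
idea of validating a counting axiom by summing over the leaves of decision
trees comes from~\cite{BP,BIKPP}. Our real-valued weights are of the
falling-factorial kind used by Grigoriev~\cite{Grigoriev}, and
approximately valid pseudo-expectations were used against small
coefficients in~\cite{dRPR,HKT}. Our integer-valued weights come from a
reduction to the algebraic degree bound for the pigeonhole
principle~\cite{BCEIP,RazPC}. The names of the two kinds of barriers below
are taken from hypergraph matching theory~\cite{KM}.

\section{Preliminaries}

We write $(x)_m=x(x-1)\cdots(x-m+1)$, and $\one$ for the all-ones vector.
Vectors are compared coordinatewise.

\subsection{Formulas and Frege Proofs}

Formulas are built from variables and the constants $0$ and $1$ by $\neg$
and binary $\vee$. The \emph{disjuncts} of a disjunction are its maximal
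subformulas that are not disjunctions. Variables and constants have
\emph{depth} $0$, negation preserves depth, and the depth of a disjunction
is one more than the largest depth of its disjuncts.

We fix a Frege system, that is, a finite, sound and implicationally
complete set of rules. Let $c_0\geq 10$ bound the total number of
subformula occurrences in each rule. A \emph{refutation} of a set of
clauses is a derivation of $0$ from them. Its \emph{size} is its number of
symbols, and its \emph{depth} is the largest depth of its formulas.

\subsection{Matchings}

Edges of hypergraphs are non-empty sets of vertices. A \emph{matching} is
a set of pairwise disjoint edges, and two matchings are \emph{compatible},
written $\sigma\sim\tau$, if their union is a matching. For a matching
$\rho$ of $H$, the hypergraph $H-\rho$ is obtained by deleting the
vertices that $\rho$ covers and all edges that contain one of them.

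The formula $\PM(H)$ has one variable $x_e$ for each edge $e$, and the
following clauses:
\[
\begin{array}{ll}
\bigvee_{e\ni v}x_e & \text{for each vertex } v,\\[2pt]
\neg x_e\vee\neg x_f & \text{for distinct edges $e,f$ with } e\cap f\neq\emptyset.
\end{array}
\]
It is satisfiable if and only if $H$ has a perfect matching. We write
$\neg\PM(H)$ for the disjunction of the negations of these clauses.

\subsection{Counting Axioms}\label{sec:axioms}

Let $G$ be a hypergraph with vertex set $U$. For $w:U\to\Z$ and
$X\subseteq U$, let $w(X)=\sum_{u\in X}w(u)$. We say that $w$ is
\begin{enumerate}\itemsep=0pt
\item a \emph{space barrier} if $w(f)\geq0$ for every edge $f$, and
$w(U)<0$;
\item a \emph{divisibility barrier} if, for some integer $q\geq2$, we have
$w(f)\equiv0\pmod q$ for every edge $f$, and $w(U)\not\equiv0\pmod q$.
\end{enumerate}
The \emph{weight} of a space barrier is $\|w\|_1=\sum_u|w(u)|$. If $G$ has
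a barrier of either kind, then $\neg\PM(G)$ is a tautology.

For $W\in[1,\infty]$, the system $\Fr_d(W)$ is depth-$d$ Frege with the
following additional axioms: all substitution instances of $\neg\PM(G)$ of
depth at most $d$, for all $G$ that have a divisibility barrier or a space
barrier of weight at most $W$. The barriers and the moduli do not count
towards the size of a proof.

The usual principles are special cases, up to a polynomial increase in size
and a constant increase in depth. For the pigeonhole principle, take $m+1$
pigeons of weight $-1$ and $m$ holes of weight $1$. The edges are the
pigeon--hole pairs and the single holes, and the barrier has weight $2m+1$.
The version in which a pigeon may have several holes follows by
substituting ``$h$ is the first hole of $p$'' for the edge $\{p,h\}$, and
``$h$ is the first hole of no pigeon'' for the edge $\{h\}$. The counting
principle modulo $q$ is the case of a complete $q$-uniform hypergraph whose
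order is not divisible by $q$. The uniform counting principle~\cite{Ken1}
says that, if $q\nmid m$, then $m$ elements cannot be placed in distinct
cells of an $\ell\times q$ array so that each row is full or empty. Here
elements have weight $1$, cells have weight $-1$, and the edges are the
element--cell pairs and the rows.

\section{Hypergraphs from Integer Programs}

In this section we state the general lower bound. We then turn each of its
two hypotheses into a weighting of the small matchings. The proof is
completed in Section~\ref{sec:lower}.

\subsection{Definition}

A matrix $A$ of non-negative integers is \emph{$r$-sparse} if its columns
are distinct and all its row sums and column sums lie between $1$ and $r$.
We index rows by $j$ and columns by $t$. For a vector $b$ of non-negative
integers, the hypergraph $H(A,b)$ has disjoint vertex classes $V_j$ with
$|V_j|=b_j$. Its edges of \emph{type} $t$ are all the sets $e$ that satisfy
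$|e\cap V_j|=A_{jt}$ for every $j$. The \emph{type vector} of a matching
lists its number of edges of each type.

Throughout, $0\leq\eps\leq1$, and $1/0=\infty$. We say that $H(A,b)$ is
\emph{$(N,\eps)$-feasible} if both of the following hold:
\begin{enumerate}\itemsep=0pt
\item[(I)] $Ay^*=b$ for some integer vector $y^*$, with entries of any sign;
\item[(R)] $\|Ay-b\|_\infty\leq\eps$ for some real vector $y\geq N\one$.
\end{enumerate}

\begin{theorem}\label{thm:main}
For every $r$ there is a constant $N_0$ such that the following holds. Let
$d\geq1$ and $\gamma=\frac14(r^2+r+3)^{-d}$, and suppose that
$N^\gamma\geq N_0$. If $A$ is $r$-sparse with at most $2^{N^\gamma}$
columns and $H=H(A,b)$ is $(N,\eps)$-feasible, then $\PM(H)$ has no
$\Fr_d(1/\eps)$ refutation of size at most $2^{N^\gamma}$.
\end{theorem}

Two observations will be used repeatedly. First, if $\rho$ has type vector
$c$, then $H-\rho$ is $H(A,b-Ac)$. The vectors $y^*-c$ and $y-c$ solve the
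new system exactly and within $\eps$, respectively. Second, (R) implies
that every class has at least $N-1$ vertices. Therefore:
\begin{equation}\label{eq:ext}
\text{if $r(|\sigma|+1)\leq N-1$, then every vertex of $H-\sigma$ lies in an edge of $H-\sigma$.}
\end{equation}

Let $\mu$ be a real function on the matchings of $H$ of size at most $K$,
with $\mu(\emptyset)=1$. For a matching $\sigma$ with $|\sigma|<K$ and a
vertex $v$ of $H-\sigma$, consider the sum
\begin{equation}\label{eq:design}
\sum_{e}\mu(\sigma\cup\{e\})
\end{equation}
over the edges $e$ of $H-\sigma$ that contain $v$. We call $\mu$ an
\emph{integral design of degree $K$} if it takes integer values
and~\eqref{eq:design} always equals $\mu(\sigma)$. We call it an
\emph{$\eta$-approximate design of degree $K$} if it takes non-negative
values and~\eqref{eq:design} always lies between $(1-\eta)\mu(\sigma)$ and
$(1+\eta)\mu(\sigma)$. In the rest of this section $A$ is $r$-sparse,
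$H=H(A,b)$, and $K\geq1$.

\subsection{Approximate Designs}

\begin{lemma}\label{lem:real}
If $H$ is $(N,\eps)$-feasible and $N\geq2rK+2$, then $H$ has a
$(2\eps/N)$-approximate design of degree $K$.
\end{lemma}

\begin{proof}
Let $y$ be as in (R), and let $\alpha_t=\prod_jA_{jt}!$. For a matching
$\sigma$ of size at most $K$ with type vector $c$, define
\[
\mu(\sigma)=\frac{\prod_t (y_t)_{c_t}\,\alpha_t^{c_t}}{\prod_j (b_j)_{(Ac)_j}}.
\]
All factors are positive, and $\mu(\emptyset)=1$. Suppose that
$|\sigma|<K$, and let $b'=b-Ac$. Every entry of $b'$ is at least
$N-1-rK\geq N/2$. The hypergraph $H-\sigma$ has
$n_t=\prod_i\binom{b'_i}{A_{it}}$ edges $e$ of type $t$, and each of them
satisfies $\mu(\sigma\cup\{e\})=\mu(\sigma)(y_t-c_t)/n_t$. An uncovered
vertex $v\in V_j$ lies in a fraction $A_{jt}/b'_j$ of them. Hence the
sum~\eqref{eq:design} equals
\[
\mu(\sigma)\sum_t\frac{A_{jt}(y_t-c_t)}{b'_j}
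=\mu(\sigma)\Bigl(1+\frac{(Ay-b)_j}{b'_j}\Bigr),
\]
and the last fraction is at most $2\eps/N$ in absolute value.
\end{proof}

\subsection{Integral Designs}

The integer solution may ask for a negative number of edges of some types.
We will make up for this by adding imaginary vertices, which are then
squeezed into the real ones through a violation of the pigeonhole
principle. We first describe the violation.

For each type $t$, let $P_t$ be a set of \emph{pigeons} and let $S_t$ be a
set of \emph{slots}, all finite and disjoint. Maps from pigeons to slots
are always required to send $P_t$ into $S_t$. Take a variable $z_{ps}$ for
each pigeon $p$ and slot $s$ of the same type. Let $\mathcal R$ be the ring
of integer polynomials in these variables modulo the relations
\[
z_{ps}^2=z_{ps},\qquad z_{ps}z_{ps'}=0\ \ (s\neq s'),\qquad
z_{ps}z_{p's}=0\ \ (p\neq p').
\]
The monomials $z_g=\prod_pz_{p,g(p)}$, for partial injections $g$, form a
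basis of $\mathcal R$ over $\Z$. An element has \emph{degree at most $D$}
if it is spanned by the $z_g$ with $|g|\leq D$. Put $Z_p=\sum_sz_{ps}$.

The next lemma is an integer version of the known degree bound for the
pigeonhole principle~\cite{BCEIP,RazPC}. We include a proof since we need
all types at once.

\begin{lemma}\label{lem:php}
If $|S_t|\geq D^2$ for every $t$, then there is a $\Z$-linear map $\Lambda$
from the elements of degree at most $D$ to $\Z$ such that $\Lambda(1)=1$,
and $\Lambda(h(Z_p-1))=0$ for every pigeon $p$ and every $h$ of degree at
most $D-1$.
\end{lemma}

\begin{proof}
In each $S_t$ choose disjoint blocks $S_t^1,\ldots,S_t^D$ with
$|S_t^i|=i$. For each set $I$ of at most $D$ pigeons we define an
integer-valued function $\nu_I$ on the maps from $I$ to slots. Let
$\nu_\emptyset=1$. For $I\neq\emptyset$, choose an injection $g_I$ from $I$
into the blocks of index $|I|$, and set
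\[
\nu_I=\sum_{I'\subsetneq I}(-1)^{|I\setminus I'|+1}\;
\nu_{I'}\otimes\delta_{I,I'},
\]
where $\delta_{I,I'}$ is the indicator function of the restriction of $g_I$
to $I\setminus I'$. By induction, $\nu_I$ is supported on injections into
the blocks of index at most $|I|$.

We claim that summing $\nu_I$ over the image of a pigeon $p\in I$ gives
$\nu_{I\setminus\{p\}}$. Assume this for smaller sets. Then, for each
$I'\subsetneq I\setminus\{p\}$, the terms of $I'$ and $I'\cup\{p\}$ give
the same function with opposite signs. The only remaining term is that of
$I'=I\setminus\{p\}$, which gives $\nu_{I\setminus\{p\}}$, as claimed.

Define $\Lambda(z_g)=\nu_{\mathrm{dom}(g)}(g)$. It suffices to check
$h=z_g$. If $p\in\mathrm{dom}(g)$, then $z_g(Z_p-1)=0$ in $\mathcal R$.
Otherwise $z_gZ_p$ is the sum of the $z_{g'}$ over the injective extensions
$g'$ of $g$ to $p$. Non-injective extensions lie outside the support, so
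the claim gives $\Lambda(z_gZ_p)=\Lambda(z_g)$.
\end{proof}

\begin{lemma}\label{lem:integral}
If $H$ is $(N,\eps)$-feasible and $N\geq(rK)^2+1$, then $H$ has an integral
design of degree~$K$.
\end{lemma}

\begin{proof}
Let $D=rK$. By (R) we have $b\geq D^2A\one$, so $H$ has a matching with
$D^2$ edges of each type. Its edges of type $t$ will be the slots $S_t$.
Number the vertices of each slot so that the class of the $i$-th vertex
depends only on $i$ and on the type.

Let $y^*$ be as in (I). Choose an integer vector $m\geq0$ with
$y^*+m\geq0$, and let $P_t$ have $D^2+m_t$ pigeons. Form a set $\widehat V$
from the vertices of $H$ that are in no slot, together with a new vertex
$(p,i)$ for each $t$, each $p\in P_t$, and each position $i$ of a slot of
type $t$. The vertex $(p,i)$ is given the class of that position. The class
sizes of $\widehat V$ are $b+Am=A(y^*+m)$. Hence $\widehat V$ has a
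partition $\mathcal B$ into blocks, $y^*_t+m_t$ of them of type $t$.

For $B\in\mathcal B$, let $I(B)$ be the set of pigeons that occur in $B$,
so $|I(B)|\leq r$. If $g$ is an injection with domain $I(B)$, let $g(B)$ be
obtained from $B$ by replacing each $(p,i)$ by the $i$-th vertex of $g(p)$.
This is an edge of $H$. We consider two kinds of \emph{claims}, each with
an edge and an element of $\mathcal R$:
\begin{enumerate}\itemsep=0pt
\item a pair $(B,g)$ as above, with edge $g(B)$ and element $z_g$;
\item a slot $s$, with edge $s$ and element $1-\sum_pz_{ps}$.
\end{enumerate}
Let $X_e$ be the sum of the elements of the claims whose edge is $e$. It
has degree at most $r$.

Fix a vertex $v$ of $H$, and consider the claims whose edges contain $v$.
Suppose first that $v$ is in no slot, and let $B$ be its block. These
claims are the pairs $(B,g)$. Their elements have pairwise products $0$,
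and their sum is $\prod_{p\in I(B)}Z_p$.

Suppose next that $v$ is the $i$-th vertex of $s\in S_t$, and let $B_p$ be
the block of $(p,i)$ for $p\in P_t$. The claims are $s$ and the pairs
$(B_p,g)$ with $g(p)=s$; each such pair determines $p$ because $g$ is
injective. Again the pairwise products are $0$. For two pairs with the same
$p$ this holds because the injections have the same domain and differ. For
different $p$ and $p'$ it follows from $z_{ps}z_{p's}=0$. For a pair and
the slot it follows from $z_{ps}(1-\sum_{p'}z_{p's})=0$. The sum of the
elements is
\[
1+\sum_{p\in P_t}z_{ps}\Bigl(\prod_{p'\in I(B_p)\setminus\{p\}}Z_{p'}-1\Bigr).
\]

We conclude that $X_eX_f=0$ for distinct intersecting edges $e$ and $f$.
Also, by telescoping the products, $\sum_{e\ni v}X_e-1$ is a sum of terms
$h(Z_p-1)$ with $h$ of degree at most $r-1$.

Now put $X_\sigma=\prod_{e\in\sigma}X_e$ and
$\mu(\sigma)=\Lambda(X_\sigma)$, with $\Lambda$ from Lemma~\ref{lem:php}.
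Let $|\sigma|<K$ and let $v$ be uncovered. An edge $e\ni v$ that meets an
edge of $\sigma$ has $X_\sigma X_e=0$. So the sum~\eqref{eq:design} is
$\Lambda(X_\sigma\sum_{e\ni v}X_e)$. This equals $\Lambda(X_\sigma)$,
because each $X_\sigma h$ has degree at most $r(K-1)+r-1=D-1$.
\end{proof}

\section{The Lower Bound}\label{sec:lower}

This section proves Theorem~\ref{thm:main}. We fix $\eps$, an $r$-sparse
matrix $A$, and an integer $k$ that is larger than a suitable constant
depending only on $r$ and $c_0$. We assume that $A$ has at most $2^k$
columns, and we set
\[
a=r^2+r+3,\qquad K=(c_0+1)k.
\]
The trees below are taken over hypergraphs $H(A,b)$ that are
$(k^3/2,\eps)$-feasible. Thus~\eqref{eq:ext} applies to all the matchings
of size $O(k)$ that we meet, and Lemmas~\ref{lem:real}
and~\ref{lem:integral} apply with degree $K$.

\subsection{Matching Trees}

A \emph{tree over $H$} is a rooted tree whose nodes are matchings, with
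root $\emptyset$. An inner node $\lambda$ \emph{queries} a vertex $v$ of
$H-\lambda$, and has one child $\lambda\cup\{e\}$ for each edge $e\ni v$ of
$H-\lambda$. Each leaf is labelled $0$ or $1$. Distinct leaves are
incompatible. A tree \emph{represents} a family $Q$ of matchings if every
$1$-leaf contains a member of $Q$, and every $0$-leaf is incompatible with
all members of $Q$.

For a matching $\rho$, let
$Q|_\rho=\{\kappa\setminus\rho:\kappa\in Q,\ \kappa\sim\rho\}$. The tree
$T|_\rho$ over $H-\rho$ is obtained from $T$ by answering the queries to
vertices covered by $\rho$ according to $\rho$, and by discarding, at the
other queries, the answers that meet an edge of $\rho$. Its leaves are the
matchings $\lambda\setminus\rho$ for the leaves $\lambda\sim\rho$ of $T$,
with the same labels. If $T$ represents $Q$, then $T|_\rho$ represents
$Q|_\rho$.

We need two facts about a tree $T$ of height at most $h$ and a matching
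$\sigma$ with $|\sigma|+h\leq K$. First, $\sigma$ is compatible with some
leaf of $T$, since by~\eqref{eq:ext} every inner node of $T|_\sigma$ has a
child. Second, if $\mu$ is an $\eta$-approximate design of degree $K$ with
$\eta<1$, then induction on $T|_\sigma$ gives
\begin{equation}\label{eq:sum}
(1-\eta)^h\mu(\sigma)\ \leq\sum_{\text{leaves }\lambda\sim\sigma}
\mu(\sigma\cup\lambda)\ \leq\ (1+\eta)^h\mu(\sigma).
\end{equation}
For an integral design the same sum equals $\mu(\sigma)$.

\subsection{Switching Lemma}

The restriction in the next lemma takes almost $y_t$ edges of each type
$t$. We let the number of edges that it leaves out be random. This is what
allows the number of types to be much larger than the classes.

\begin{lemma}\label{lem:switch}
Let $M\geq k^3$ be an integer and let $H$ be $(M^a,\eps)$-feasible. Given
at most $2^{k-2}$ families of matchings of size at most $k$, there is a
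matching $\rho$ such that $H-\rho$ is $(M,\eps)$-feasible and, for each
given family $Q$, some tree over $H-\rho$ of height at most $k$ represents
$Q|_\rho$.
\end{lemma}

\begin{proof}
Let $y\geq M^a\one$ be as in (R). We put weights on the matchings, define a
canonical tree, and bound the weight of the matchings for which this tree
is too high.

\medskip\noindent\emph{First step.}
Let $\beta(z)$ be the probability of the vector $z$ when its entries $z_t$
are independent binomial variables with parameters $4M$ and $1/2$. Let
$R(c)$ be the number of matchings with type vector $c$. A matching $\rho$
with type vector $c=\lfloor y\rfloor-z$ gets weight
$\pi(\rho)=\beta(z)/R(c)$. The total weight is at most $1$.

Call $z$, and any such $\rho$, \emph{typical} if $M\leq z_t\leq3M$ for all
$t$. For typical $z$ we have $c\geq0$ and $Ac\leq Ay-\one\leq b$, so
$R(c)>0$. By Hoeffding's inequality the typical matchings have total weight
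at least $1-2^{k+1}e^{-M/2}>1/2$. If $\rho$ is typical, then
$M\one\leq y-c\leq(3M+1)\one$. So $H-\rho$ is $(M,\eps)$-feasible, its
classes have at most $u:=5rM$ vertices, and each of its vertices lies in at
most $\Delta:=ru^r$ edges.

Let $\rho$ be typical, and let $\sigma$ be a matching of $H-\rho$ with
$|\sigma|\leq M$. Add the edges of $\sigma$ to $\rho$ one at a time. Adding
an edge of type $t$ divides $\beta$ by at most $4M$. By double counting it
multiplies $R$ by $n_t/(c_t+1)$, where $n_t\leq u^r$ is the current number
of available edges of type $t$, and $c_t$ is the current number of edges of
type $t$ in the matching. Since $c_t+1\geq M^a/2$, we get
\begin{equation}\label{eq:ratio}
\pi(\rho)\leq\bigl(8Mu^r/M^a\bigr)^{|\sigma|}\,\pi(\rho\cup\sigma).
\end{equation}

\medskip\noindent\emph{Second step.}
Fix a family $Q$, and fix orders on its members, on the vertices and on the
edges. The canonical tree over $H-\rho$ is built in stages. Suppose that a
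stage starts at the node $\lambda$. If no member of $Q$ is compatible with
$\rho\cup\lambda$, then $\lambda$ is a $0$-leaf. Otherwise let $\kappa$ be
the first compatible member. If $\kappa\subseteq\rho\cup\lambda$, then
$\lambda$ is a $1$-leaf. If not, query in order the vertices of the edges
of $\kappa\setminus(\rho\cup\lambda)$, skipping those that have become
covered, and then start a new stage. This tree represents $Q|_\rho$.

Call a typical $\rho$ \emph{bad} if the tree has height more than $k$. In
that case take a path of length $k+1$ and, using~\eqref{eq:ext}, continue
it to the end of its current stage. Let its stages be $1,\ldots,p$. For
stage $i$, let $\kappa_i$ be the chosen member of $Q$, let $\lambda_i$ be
the set of answers, and let
\[
\sigma_i=\kappa_i\setminus(\rho\cup\lambda_1\cup\cdots\cup\lambda_{i-1}).
\]
Then $\sigma_i$ is non-empty, $\lambda_i$ covers all vertices of
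$\sigma_i$, and every edge of $\lambda_i$ contains such a vertex. For
$i'>i$, the edges of $\sigma_{i'}$ are disjoint from those of $\lambda_i$,
and hence from those of $\sigma_i$. So $\sigma=\bigcup_i\sigma_i$ is a
matching of $H-\rho$ of size $s=\sum_i|\sigma_i|$. We have
$|\lambda_i|\leq r|\sigma_i|$ and $|\sigma_i|\leq r|\lambda_i|$. The stages
before the last have at most $k$ answers in all, and $|\sigma_p|\leq k$.
Thus
\[
k/r<s\leq(r+1)k\leq M.
\]

\medskip\noindent\emph{Third step.}
We show that a bad $\rho$ can be recovered from $\rho\cup\sigma$ and $s$
records, each with at most $2k\Delta^r$ possible values. Consider the
matchings
\[
\rho_i=\rho\cup\lambda_1\cup\cdots\cup\lambda_{i-1}\cup
\sigma_i\cup\cdots\cup\sigma_p,
\]
so $\rho_1=\rho\cup\sigma$. The edges of $\lambda_i$ belong to
$H_i:=H-(\rho_i\setminus\sigma_i)$, which is a subhypergraph of $H-\rho$.
The record of an edge of $\sigma_i$ gives its position in $\kappa_i$ and a
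bit that says whether it is the last edge of $\sigma_i$. For each of its
vertices $v$, it also gives the index of the edge of $\lambda_i$ that
covers $v$, among the at most $\Delta$ edges of $H_i$ at $v$.

Given $\rho_i$, we find $\kappa_i$ as the first member of $Q$ that is
compatible with $\rho_i$. Indeed $\kappa_i\subseteq\rho_i$, and the earlier
members are incompatible with
$\rho\cup\lambda_1\cup\cdots\cup\lambda_{i-1}$. The positions and the bits
then give $\sigma_i$, and hence $H_i$. The indices give $\lambda_i$, and
hence $\rho_{i+1}$. When the records are exhausted we know $\sigma$, and so
we know $\rho$.

By~\eqref{eq:ratio}, the bad matchings have total weight at most
$\sum_{s>k/r}\theta^s$, where
\[
\theta=2k\Delta^r\cdot8Mu^r/M^a=O_r\bigl(M^{r^2+r+2-a}\bigr)=O_r(1/M).
\]
As $k$ is large, $\theta\leq2^{-r-1}$, and the sum is at most $2^{-k}$.
Over all the given families the bad weight is at most $1/4$. Hence some
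typical $\rho$ is bad for none of them.
\end{proof}

\subsection{Evaluations}

Let $\Gamma$ be a set of formulas in the variables of $\PM(H)$ that is
closed under subformulas, and let $\rho$ be a matching of $H$. Suppose that
each $\varphi\in\Gamma$ is assigned a tree $T_\varphi$ over $H-\rho$ of
height at most $k$. Let $Q_\varphi$ be the set of $1$-leaves of $T_\varphi$
if $\varphi$ is not a disjunction, and let
$Q_{\varphi\vee\psi}=Q_\varphi\cup Q_\psi$. The assignment is an
\emph{evaluation over $H-\rho$} if:
\begin{enumerate}\itemsep=0pt
\item the tree of a constant is a single leaf with that label;
\item $T_{x_e}$ represents $\{\{e\}\}|_\rho$;
\item $T_{\neg\varphi}$ is $T_\varphi$ with its labels flipped;
\item $T_\varphi$ represents $Q_\varphi$ for every disjunction $\varphi$.
\end{enumerate}
Restricting all trees by a matching $\tau$ of $H-\rho$ gives an evaluation
over $H-(\rho\cup\tau)$.

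\begin{lemma}\label{lem:eval}
Let $H$ be $(k^{3a^d},\eps)$-feasible, and let $\Gamma$ consist of at most
$2^{k-2}$ formulas of depth at most $d$. Then $\Gamma$ has an evaluation
over some $H-\rho$ that is $(k^3,\eps)$-feasible.
\end{lemma}

\begin{proof}
For $i=0,\ldots,d$ we evaluate the formulas of depth at most $i$ over a
hypergraph that is $(k^{3a^{d-i}},\eps)$-feasible. For $i=0$, let $T_{x_e}$
query one vertex of $e$, with $\{e\}$ as its only $1$-leaf, and use
conditions 1 and 3. To go from $i$ to $i+1$, apply Lemma~\ref{lem:switch}
to the families $Q_\varphi$ of the disjunctions of depth $i+1$. These are
already defined, since they depend only on the trees of the disjuncts.
Restrict the old trees by the resulting matching, give the disjunctions
their new trees, and treat negations by condition 3.
\end{proof}

Every tree represents its own set of $1$-leaves, so $T_\varphi$ represents
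$Q_\varphi$ for all $\varphi\in\Gamma$. Suppose that $\varphi$ is
$\psi_1\vee\cdots\vee\psi_m$ under some bracketing, where $m\geq1$ and the
$\psi_i$ may be disjunctions too. Then $Q_\varphi=\bigcup_iQ_{\psi_i}$, and
therefore:
\begin{enumerate}\itemsep=0pt
\item[(a)] for each $1$-leaf $\lambda$ of $T_\varphi$ there is an $i$ such
that $\lambda$ is incompatible with all $0$-leaves of $T_{\psi_i}$;
\item[(b)] each $0$-leaf of $T_\varphi$ is incompatible with all $1$-leaves
of all $T_{\psi_i}$.
\end{enumerate}
A matching \emph{decides} $\varphi$ if it contains a leaf of $T_\varphi$.
This leaf is unique, and its label is the \emph{value} of $\varphi$. By
(a), (b) and condition 3, the values respect $\neg$ and $\vee$ among
decided formulas. A matching of size at most $K-k$ can be extended by at
most $k$ edges so as to decide any given formula. We say that $\varphi$ is
\emph{true} if all leaves of $T_\varphi$ are $1$-leaves. The constant $0$
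is not true.

\begin{lemma}\label{lem:sound}
In an evaluation over a $(k^3,\eps)$-feasible $H-\rho$, every clause of
$\PM(H)$ in $\Gamma$ is true. If the formulas of an instance of a Frege
rule are in $\Gamma$ and its premises are true, then its conclusion is
true.
\end{lemma}

\begin{proof}
Suppose that the tree of the conclusion has a $0$-leaf. Extend it to decide
the instances of all subformulas of the rule, of which there are at most
$c_0$. Their values give a truth assignment that satisfies the premises of
the rule and falsifies its conclusion, contrary to soundness.

Suppose that the tree of $\neg x_e\vee\neg x_f$ has a $0$-leaf, and extend
it to a matching $\tau$ that decides $x_e$ and $x_f$. Both have value $1$,
so the matching $\rho\cup\tau$ contains the intersecting edges $e$ and $f$.
This is impossible.

Finally, suppose that the tree of $\bigvee_{e\ni v}x_e$ has a $0$-leaf.
Extend it to a matching $\tau$ such that $\rho\cup\tau$ contains an edge
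$e\ni v$ and $\tau$ decides $x_e$. By condition 2 the value of $x_e$ is
$1$, contrary to (b).
\end{proof}

\subsection{Truth of the Counting Axioms}

\begin{lemma}\label{lem:axioms}
In an evaluation over a $(k^3,\eps)$-feasible hypergraph, every counting
axiom of $\Fr_d(1/\eps)$ that belongs to $\Gamma$ is true.
\end{lemma}

\begin{proof}
Let the axiom be obtained from $\neg\PM(G)$ by substituting a formula
$\psi_f$ for the variable of each edge $f$, and let $U$ be the vertex set
of $G$. Suppose that its tree has a $0$-leaf, and restrict the evaluation
by this leaf. The remaining hypergraph is $(k^3/2,\eps)$-feasible, and the
tree of the axiom is now the single $0$-leaf $\emptyset$. By (b), all the
substituted clauses of $\PM(G)$ are true.

Let $\mu$ be a design of degree $K$ for the remaining hypergraph, of either
kind. Let $O_f$ be the set of $1$-leaves of $T_{\psi_f}$, and define
\[
\xi_f=\sum_{\sigma\in O_f}\mu(\sigma).
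\]
We show that $\xi$ behaves like a perfect matching of $G$. Fix $u\in U$,
and let $T$ be the tree of the true formula $\bigvee_{f\ni u}\psi_f$. By
(a), each leaf $\lambda$ of $T$ has an edge $f(\lambda)\ni u$ such that all
leaves of $T_{\psi_{f(\lambda)}}$ that are compatible with $\lambda$ are
$1$-leaves. For any other edge $f'\ni u$, no $\sigma\in O_{f'}$ is
compatible with $\lambda$. Otherwise we could extend $\lambda\cup\sigma$ to
decide $\psi_{f(\lambda)}$ and the true formula
$\neg\psi_{f(\lambda)}\vee\neg\psi_{f'}$. Then this formula,
$\psi_{f(\lambda)}$ and $\psi_{f'}$ would all have value $1$, contrary to
(a). Hence
\begin{equation}\label{eq:double}
\sum_{f\ni u}\ \sum_{\sigma\in O_f}\ \sum_{\lambda\sim\sigma}\mu(\sigma\cup\lambda)
=\sum_{\lambda}\ \sum_{\sigma\sim\lambda}\mu(\sigma\cup\lambda),
\end{equation}
where $\lambda$ ranges over leaves of $T$, and on the right $\sigma$ ranges
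over all leaves of $T_{\psi_{f(\lambda)}}$ that are compatible with
$\lambda$.

Suppose that $G$ has a divisibility barrier $w$ modulo $q$. Take for $\mu$
the integral design of Lemma~\ref{lem:integral}. The left-hand side
of~\eqref{eq:double} is $\sum_{f\ni u}\xi_f$, and the right-hand side is
$\sum_\lambda\mu(\lambda)=1$. The $\xi_f$ are integers, so
\[
w(U)=\sum_uw(u)\sum_{f\ni u}\xi_f=\sum_f\xi_f\,w(f)\equiv0\pmod q,
\]
a contradiction.

Suppose instead that $G$ has a space barrier $w$ with
$\eps\|w\|_1\leq1$. Take for $\mu$ the design of Lemma~\ref{lem:real},
which is $\eta$-approximate for $\eta=4\eps/k^3$. Apply~\eqref{eq:sum} once
on the left of~\eqref{eq:double} and twice on the right. Since
$1+\eta\leq(1-\eta)^{-1}$, we get
\[
(1-\eta)^{3k}\leq\sum_{f\ni u}\xi_f\leq(1-\eta)^{-3k}.
\]
As $k\eta\leq1/12$, this sum differs from $1$ by at most $4k\eta$. The
$\xi_f$ are non-negative and $w(U)\leq-1$, so
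\[
0\leq\sum_f\xi_f\,w(f)=\sum_uw(u)\sum_{f\ni u}\xi_f
\leq w(U)+4k\eta\|w\|_1\leq-1+16/k^2<0.
\]
This is again a contradiction.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Suppose that there is a refutation of size at most $2^{N^\gamma}$. Replace
by $0$ any variables that do not occur in $\PM(H)$, and let $\Gamma$ be the
set of subformulas of the refutation. Put $k=\lceil N^\gamma\rceil+2$. If
$N_0$ is large enough, then $k$ is large and $k\leq N^{4\gamma/3}$, which
means that $k^{3a^d}\leq N$. Also $|\Gamma|\leq2^{k-2}$, and $A$ has at
most $2^k$ columns. Take the evaluation given by Lemma~\ref{lem:eval}. By
Lemmas~\ref{lem:sound} and~\ref{lem:axioms}, every line of the refutation
is true. But its last line is $0$.
\end{proof}

\section{Separations}

In this section we apply Theorem~\ref{thm:main} to two integer programs.
Both are built around the chain of equations $y_{j-1}+2y_j=3n$.

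\subsection{Large Weights vs Small Weights}

For $n,L\geq2$, let $H_{n,L}$ be the hypergraph from the introduction. Its
classes are $V_0,\ldots,V_L$, with $|V_0|=2n-1$, $|V_L|=n$, and $|V_j|=3n$
otherwise. For $0\leq j<L$, its edges of type $j$ have two vertices in
$V_j$ and one in $V_{j+1}$. Its edges of type $\mathrm s$ are the
singletons of $V_0$. The size of $\PM(H_{n,L})$ is polynomial in $n$
and~$L$.

\begin{theorem}\label{thm:weights}
The hypergraph $H_{n,L}$ has a space barrier of weight at most $4n2^L$. On
the other hand, for every $d$ there is a $\delta>0$ such that, for all
large $n$ and all $L$ with $\log_2n\leq L\leq2^{n^\delta}$, every
$\Fr_d(2^L/n)$ refutation of $\PM(H_{n,L})$ has size more than
$2^{n^\delta}$.
\end{theorem}

\begin{proof}
The matrix of $H_{n,L}$ is $3$-sparse with $L+1$ columns, and the system
$Ay=b$ reads
\[
y_{\mathrm s}+2y_0=2n-1,\qquad
y_{j-1}+2y_j=3n\quad(1\leq j<L),\qquad
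y_{L-1}=n.
\]
It has the integer solution $y^*_{\mathrm s}=-1$ and $y^*_j=n$ for all $j$.
Let $w$ be $(-2)^j$ on $V_j$. Triples have weight $0$ and singletons have
weight $1$. Since $b=Ay^*$, the whole vertex set has weight
$y^*_{\mathrm s}=-1$. So $w$ is a space barrier, and
$\|w\|_1\leq3n(2^L-1)+n2^L\leq4n2^L$.

Now consider the real vector given by
\[
y_{\mathrm s}=n-1,\qquad y_j=n-\frac n2\Bigl(-\frac12\Bigr)^j\quad(0\leq j<L).
\]
Its entries are at least $n/2$. It satisfies all equations but the last,
where the error is $n2^{-L}\leq1$. Thus $H_{n,L}$ is
$(n/2,\,n2^{-L})$-feasible, and Theorem~\ref{thm:main} gives the bound with
$\delta=\gamma/2$.
\end{proof}

The theorem separates polynomial weights too. For a constant $c\geq0$, take
$L=\lceil(c+1)\log_2n\rceil$. Then one axiom of weight at most $8n^{c+2}$
refutes the formula, while axioms of weight $n^c$ need exponential size.

\subsection{Sherali-Adams and the Weighted Pigeonhole Principle}

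We use Sherali-Adams with twin variables $\bar x$ and with coefficients
written in binary. The polynomial of a clause is minus the product of the
complements of its literals. A refutation writes $-1$, modulo $x^2=x$ and
$x+\bar x=1$, as a non-negative combination of monomials and of monomial
multiples of clause polynomials. Bonacina and Bonet~\cite{BB} proved that
this system is polynomially simulated by Frege of a fixed depth with their
weighted pigeonhole principle $\mathrm{wtPHP}$ as an axiom schema.

\begin{corollary}\label{cor:php}
Fix $d$, and let $\mathcal P_d$ be depth-$d$ Frege with all instances of
the pigeonhole principle, of the counting principles modulo $q$ for all
$q$, and of the uniform counting principle.
\begin{enumerate}\itemsep=0pt
\item The formulas $\PM(H_{n,n})$ have Sherali-Adams refutations of
polynomial size, and require $\mathcal P_d$ refutations of size
$2^{n^{\Omega(1)}}$.
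\item The formulas $\mathrm{wtPHP}$ do not have $\mathcal P_d$ proofs of
size $2^{m^{o(1)}}$, where $m$ is the size of the formula.
\end{enumerate}
\end{corollary}

\begin{proof}
Let $x_1,\ldots,x_\ell$ be the variables of the edges at a vertex. By
telescoping, modulo $x+\bar x=1$ we have
\[
1-\sum_ix_i=\prod_i\bar x_i-\sum_{j<i}x_ix_j\prod_{h<j}\bar x_h.
\]
Since $-\prod_i\bar x_i$ and $-x_ix_j$ are clause polynomials, both the
right-hand side and its negative have the form allowed in a refutation.
With $w$ the barrier from Theorem~\ref{thm:weights}, the identity
\[
\sum_vw(v)\Bigl(1-\sum_{e\ni v}x_e\Bigr)+\sum_ew(e)x_e=-1
\]
therefore gives a refutation of polynomial size.

A $\mathcal P_d$ refutation of size $s$ uses the pigeonhole principle with
at most $s$ holes. By Section~\ref{sec:axioms} it translates into an
$\Fr_{d+O(1)}(2s+1)$ refutation of size $s^{O(1)}$. Either $2s+1>2^n/n$, or
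Theorem~\ref{thm:weights} applies with $L=n$. In both cases
$s\geq2^{n^{\Omega(1)}}$. This proves the first part.

By the simulation of~\cite{BB}, the formulas $\PM(H_{n,n})$ have
polynomial-size refutations of fixed depth from instances of
$\mathrm{wtPHP}$. If the second part failed, then substituting into the
short proofs of $\mathrm{wtPHP}$ would give $\mathcal P_{d+O(1)}$
refutations of size $2^{n^{o(1)}}$, contrary to the first part.
\end{proof}

\subsection{Flows in Circular Proofs}

Circular proofs were introduced by Atserias and Lauria~\cite{AL}. We take
as rules the Frege rules and the \emph{split} rule, which infers both
$\chi\vee\varphi$ and $\chi\vee\neg\varphi$ from $\chi$. The proof is a
directed graph of formulas and inferences, possibly with cycles, and each
inference has a positive integer \emph{flow}. The \emph{balance} of a
formula vertex is the flow of the inferences that produce it minus the flow
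of those that use it. In a refutation only hypotheses may have negative
balance, and some vertex labelled $0$ has positive balance. The flows do
not count towards the size.

It is shown in~\cite{AL} that Circular Resolution and Sherali-Adams
polynomially simulate each other. So $\PM(H_{n,n})$ has Circular Resolution
refutations of polynomial size. We show that large flows cannot be avoided
by going to a larger depth. The argument is an approximate version of the
linear-programming proof of soundness in~\cite{AL}.

\begin{theorem}\label{thm:circular}
For every $d$ there is a $\delta>0$ such that, for all large $n$, the flows
of every depth-$d$ circular refutation of $\PM(H_{n,n})$ of size at most
$2^{n^\delta}$ add up to more than $2^n/n$.
\end{theorem}

\begin{proof}
Let $\eps=n2^{-n}$. As in the proof of Theorem~\ref{thm:main}, evaluate the
subformulas of the refutation over a $(k^3,\eps)$-feasible hypergraph. Let
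$\mu$ be an $\eta$-approximate design of degree $K$ for it, with
$\eta=2\eps/k^3$. Let $p(\varphi)$ be the sum of $\mu$ over the $0$-leaves
of $T_\varphi$. Then $p(0)=1$, and $0\leq p(\varphi)\leq2$
by~\eqref{eq:sum}. By Lemma~\ref{lem:sound}, $p$ vanishes on the
hypotheses.

Fix an inference. Build a tree $T$ of height at most $c_0k$ whose leaves
decide the instances of all subformulas of its rule. To do so, take these
formulas $\varphi$ in turn and attach $T_\varphi|_\lambda$ below each
current leaf $\lambda$. At each leaf of $T$, the number of conclusions with
value $0$ is at most the number of premises with value $0$. This holds for
sound rules with one conclusion, and it holds for split by inspection.

Let $\varphi$ be a premise or a conclusion. A leaf of $T$ is compatible
with a leaf of $T_\varphi$ only if it contains it. So, by~\eqref{eq:sum},
the sum of $\mu$ over the leaves of $T$ that give value $0$ to $\varphi$
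differs from $p(\varphi)$ by at most $4K\eta$. It follows that
\[
\sum_{\text{conclusions }\varphi}p(\varphi)\ -
\sum_{\text{premises }\varphi}p(\varphi)\ \leq\ 4c_0K\eta\ <\ \eps.
\]
Multiply by the flow of the inference and add over all inferences. On the
left we get the sum, over the formula vertices, of the balance times $p$.
No term is negative, and one term is at least $1$. Hence the flows add up
to more than $1/\eps$.
\end{proof}

\subsection{Arbitrary Weights vs Cutting Planes}

Let $L=\lceil\log_2n\rceil+3$. The hypergraph $H'_n$ has classes
$V_0,\ldots,V_L$, with $|V_0|=5n+1$, $|V_L|=2n$, and $|V_j|=3n$ otherwise.
For $0\leq j<L$ it has edges of type $j$ as before. Its edges of type
$\mathrm t$ are the triples inside $V_0$, and its edges of type
$\mathrm s$ are the singletons of $V_L$.

\begin{theorem}\label{thm:cp}
The formulas $\PM(H'_n)$ have Cutting Planes refutations of polynomial size
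with polynomially bounded coefficients. For every $d$, they require
$\Fr_d(\infty)$ refutations of size $2^{n^{\Omega(1)}}$.
\end{theorem}

\begin{proof}
The matrix is $5$-sparse with $L+2$ columns, and the system $Ay=b$ reads
\begin{equation}\label{eq:second}
3y_{\mathrm t}+2y_0=5n+1,\qquad
y_{j-1}+2y_j=3n\quad(1\leq j<L),\qquad
y_{L-1}+y_{\mathrm s}=2n.
\end{equation}
An exact real solution has $y_{\mathrm t}=n+1/3$ and all other entries
equal to $n$. An integer solution is
\[
y^*_j=n-(-2)^{L-1-j},\qquad y^*_{\mathrm s}=n+1,\qquad
y^*_{\mathrm t}=n+\frac{1-(-2)^L}{3}.
\]
So $H'_n$ is $(n,0)$-feasible, and Theorem~\ref{thm:main} gives the lower
bound.

Cutting Planes derives the equations $\sum_{e\ni v}x_e=1$ from the clauses
in polynomial size and with small coefficients, as in its refutation of the
pigeonhole principle~\cite{CCT}. Adding them over each class
gives~\eqref{eq:second}, where each unknown now stands for the sum of the
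variables of its type. The first equation and non-negativity give
$|y_0-n|\leq2n$. From $y_{j-1}-n=-2(y_j-n)$, division with rounding gives
$|y_j-n|\leq\lfloor2n/2^j\rfloor$ for $j=1,\ldots,L-1$ in turn. Since
$2^{L-1}>2n$, we get $y_{L-1}=n$, and going back along the chain we get
$y_0=n$. Then $3y_{\mathrm t}=3n+1$, and rounding in both directions gives
a contradiction.
\end{proof}

\section{Concluding Remarks}

The weights in Theorem~\ref{thm:weights} are close to the largest that can
be needed. Consider a hypergraph with $m$ vertices and edges of size at
most three. If it has a space barrier, then by Cramer's rule and Hadamard's
inequality it has one of weight $2^{O(m)}$. Taking $L=n^c$ for a large
constant $c$ gives examples for which weight $2^{m^{1-\alpha}}$ does not
suffice for short proofs, for any fixed $\alpha>0$.

The exponent in Theorem~\ref{thm:main} decays exponentially with the depth,
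so our separations remain superpolynomial up to depth $c\log\log n$ for
some $c>0$. We do not know whether they extend to depth
$\Omega(\log n/\log\log n)$. We have also not tried to make the clauses of
the hard formulas narrow.

Finally, our method depends on each axiom speaking about either order or
divisibility, but not both. It does not cover principles that combine the
two in one statement, such as the generalized counting principle
of~\cite{Ken1}, and it does not cover counting gates. A natural next step
is to allow as axioms the formulas $\neg\PM(G)$ for all $G$ whose
fractional perfect matchings are eliminated by one round of
Chv\'atal-Gomory cuts.

\end{document}
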